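# Exact degree autocorrelation of minimum spanning trees of price return and volatility

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the autocorrelation function of the degree of a stock in the sliding-window minimum spanning tree, in the limit of many stocks. The market is a weak one-factor model with non-Gaussian, serially dependent noise and slowly varying loadings. The result covers Pearson and Spearman correlation, and windows whose length is any positive power of the number of stocks. The limit is explicit. It shows that degree stability saturates strictly below one as the window grows, and it gives conditions under which volatility trees are less stable than return trees. We also correct the time-scales obtained by joining the degree series of different stocks.

## 1 Introduction

The minimum spanning tree (MST) is a standard filter of the correlation matrix of a set of stocks [1]. Miccichè, Bonanno, Lillo and Mantegna [2] followed the degrees of 93 stocks in MSTs computed over sliding windows of $T$ days. They reported four properties of the degree autocorrelation.

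1. It decays roughly exponentially up to lag $T$, and much more slowly afterwards.
2. Its value at lag $T$ grows with $T$.
3. This value is lower for volatility (0.19–0.22) than for returns (0.31–0.42).
4. The slow time-scale is 714 days for returns and 1510 days for volatility. They cautioned that the second figure might be an artifact.

Further work on the stability of these trees has used data, simulation and resampling [3–6]. In particular, simulations of the one-factor model produce large hubs [4].

The rigorous theory mostly concerns other ensembles. Aldous [7] found the limiting degree law for i.i.d. edge lengths, and Penrose [8] obtained the same law for uniform points in high dimension. Its variance is $6-4\zeta(3)$, and convergence of the second moment was proved recently [9,10]. The global geometry is understood for independent lengths with vertex weights [11,12] and under resampling of lengths [13]. For equicorrelated samples, the law of the largest sample correlation is known [14]. To our knowledge, no earlier result gives the degree autocorrelation of a correlation-based MST.

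In this paper we derive the whole function, and use it to obtain quantitative versions of the four properties. Two steps are borrowed. The passage from local neighborhoods to the MST is that of Aldous and Steele [15]. The splitting of a correlation into stock terms and a pair term is Hoeffding's decomposition [16]; a splitting of this kind is also used in [14].

The rest is arranged as follows. Sect. 2 gives the model and the limit theorem. Sect. 3 treats returns, volatility and the slow time-scale. Sect. 4 concludes, and the Appendix proves the limit theorem.

## 2 Correlation-based clustering of a one-factor market

We consider $N$ series
$$X_i(t)=\big[b+d\,\eta_i(t/T)\big]f(t)+\varepsilon_i(t).$$
The MST of day $t$ is the spanning tree of largest total Pearson, or Spearman, correlation $r_{ij}$ over days $t,\dots,t+T-1$. Ties are broken uniformly at random. The degree of stock $i$ is $D_i(t)$. The processes $f$, $\varepsilon_i$, $\eta_i$ are independent and satisfy the following assumptions.

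- **Factor.** $f$ is stationary and ergodic, with mean 0, variance 1, all moments finite and autocorrelation $\gamma_f$. We condition on $f$ throughout. All statements hold for almost every realization.
- **Noise.** The $\varepsilon_i$ are copies of a stationary $m$-dependent sequence, with $m$ fixed. Any two of its terms have a joint density. The marginal distribution function is $F$, and its density $p$ and $p'$ are bounded. For Pearson correlation the noise has mean 0, variance 1 and all moments finite. Spearman correlation needs no moment condition.
- **Loadings.** The $\eta_i$ are copies of a centered stationary Gaussian process with continuous covariance $K\ge0$ and $K(0)=1$. We call the loadings *frozen* if $K\equiv1$.
- **Scaling.** As $N\to\infty$, we have $N^{\alpha}\le T\le N^{1/\alpha}$ for some $\alpha>0$, and
$$b\sqrt{2\log N}\to\lambda\in[0,\infty),\qquad d\sqrt T\to\kappa\in[0,\infty).$$

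In this scaling the spread of the loadings is comparable with their estimation error. For orientation, $N=93$ and $b=0.5$ correspond to $\lambda\approx1.5$.

For Pearson correlation put $\varphi(y)=y$ and $\chi=1$. For Spearman correlation put $\varphi=\sqrt{12}\,(F-\frac12)$ and $\chi=\sqrt{12}\int p^2$. Let $\gamma$ be the autocorrelation of $\varphi(\varepsilon_i(t))$. With sums over $k\in\mathbb Z$, define
$$S=\sum_k\gamma(k)^2,\quad U=\sum_k\gamma_f(k)\gamma(k),\quad A=\frac{\lambda^2\chi^2U}{S},\quad B=\frac{\lambda^2\chi^4\kappa^2}{S},$$
$$Q(x)=A(1-x)_++B\int_0^1\!\!\int_0^1K(x+y-y')\,dy\,dy',\qquad\theta^2=Q(0).\tag{1}$$
Thus $A$ measures the estimation noise of the loadings, and $B$ their true spread.

Let $(\log W,\log W')$ be Gaussian with means $-\theta^2/2$, variances $\theta^2$ and covariance $Q(x)$. Define
$$\Pi(z)=E\big[W(1-e^{-zW})\big],\qquad \nu(dz)=\frac{z\,\Pi'(z)}{\Pi(z)}\,dz,\qquad\Phi(z)=\nu([z,\infty)).$$
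Take independent unit exponential variables $\xi,\xi'$. Conditionally independently given $W,W',\xi,\xi'$, take
$$\mathcal D=1+\mathrm{Poisson}\big(W\Phi(\xi/W)\big),\qquad \mathcal D'=1+\mathrm{Poisson}\big(W'\Phi(\xi'/W')\big).\tag{2}$$
The conditional mean $h(w)=E[\mathcal D\mid W=w]$ is
$$h(w)=1+w\bar\Phi(w),\qquad\bar\Phi(w)=E\Phi(\xi/w)=\int(1-e^{-wz})\,\nu(dz).$$
Since $\int\Pi\,d\nu=\int z\,\Pi'(z)\,dz=1$, we have $E\mathcal D=2$. The variance is therefore
$$V=\operatorname{Var}\mathcal D=E\big[W^2\Phi(\xi/W)^2\big].$$
For $\theta=0$, (2) is the law found by Aldous [7].

**Theorem 1.** *Let $t=O(T)$ and $s/T\to x\in(0,\infty)$. For any fixed number of distinct stocks, the pairs $(D_i(t),D_i(t+s))$ converge jointly in law to independent copies of $(\mathcal D,\mathcal D')$. The third moments of the degrees are bounded. Consequently*
$$\operatorname{Corr}\big(D_i(t),D_i(t+s)\big)\longrightarrow\rho(x)=\frac{\operatorname{Cov}\big(h(W),h(W')\big)}{V}.\tag{3}$$

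The proof is in the Appendix. In the limit, individual links carry no memory, even between overlapping windows. The degree persists only through one lognormal weight per stock.

## 3 Degree stability for price return and volatility

The function (3) depends on the model only through $Q(x)$ and $\theta^2$. The next result describes this dependence.

**Theorem 2.** *Let $\theta>0$ and $Q=Q(x)$.*

*(a) $\rho=V^{-1}\sum_{n\ge1}c_n^2\,(Q/\theta^2)^n$, where the $c_n$ depend only on $\theta$ and $c_1\neq0$.*

*(b) For all values of the parameters,*
$$e^{-\theta^2}\big(e^{Q}-3\big)\ \le\ \rho\ <\ e^{-\theta^2}\big(e^{Q}-\tfrac13\big).\tag{4}$$

*(c) As $\theta\to0$, uniformly in $0<Q\le\theta^2$,*
$$\frac{\rho}{Q}\to\frac{(2\zeta(3)-1)^2}{6-4\zeta(3)}\approx1.65 .$$

**Proof.** (a) This is Mehler's formula. The $c_n$ are the normalized Hermite coefficients of $h(W)$ as a function of the standardized $\log W$. Since $h$ is strictly increasing, $c_1>0$.

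(b) Put $\Phi_0=\Phi(0)$. As $\Pi\le1$ and $\int\Pi\,d\nu=1$, we have $\Phi_0\ge1$. Expand $\log\Pi$ in powers of $1-\Pi(z)=E[We^{-zW}]$ and integrate by parts. With independent copies $W_k$ of $W$,
$$\Phi_0=\sum_{n\ge1}\frac1n\int_0^\infty(1-\Pi)^n\,dz=\sum_{n\ge1}\frac1n\,E\frac{W_1\cdots W_n}{W_1+\dots+W_n}.\tag{5}$$
By the arithmetic–geometric mean inequality and Jensen's inequality, the $n$-th term is at most $n^{-2}(EW^{1-1/n})^n\le n^{-2}$. So $\Phi_0^2\le\zeta(2)^2<3$. Jensen's inequality and $\Phi\le\Phi_0$ also give
$$E[W^2\bar\Phi(W)^2]\le V\le\Phi_0^2e^{\theta^2}.$$

For the upper bound, tilt the Gaussian law by $WW'$. This multiplies both weights by $e^{\theta^2+Q}$. Cauchy–Schwarz and the monotonicity of $\bar\Phi$ give
$$E[W\bar\Phi(W)W'\bar\Phi(W')]\le e^QE\bar\Phi(e^{\theta^2+Q}W)^2\le e^QE\bar\Phi(e^{2\theta^2}W)^2=e^{Q-\theta^2}E[W^2\bar\Phi(W)^2].$$
The left side equals $V\rho+1$. Hence $\rho\le e^{Q-\theta^2}-1/V$, which gives the upper bound.

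For the lower bound, note that $\Pi$ is concave with $\Pi(0)=0$, so $\nu$ has density at most 1. Hence $h(w)=\Phi_0w+\tilde h(w)$, where
$$\tilde h(w)=1-w\int e^{-wz}\nu(dz)\in[0,1],\qquad E\tilde h(W)=2-\Phi_0.$$
Mehler's formula gives $\operatorname{Cov}(\tilde h(W),\tilde h(W'))\ge0$. Also $\operatorname{Cov}(W,\tilde h(W'))\ge-(2-\Phi_0)$. Therefore
$$V\rho\ge\Phi_0^2(e^Q-1)-2\Phi_0(2-\Phi_0)\ge\Phi_0^2(e^Q-3).$$
Since $\rho\ge0$ and $V\le\Phi_0^2e^{\theta^2}$, the lower bound follows.

(c) As $\theta\to0$, the density of $\nu$ converges pointwise to $z/(e^z-1)$. By (5) its mass converges to $\zeta(2)$, so $\nu$ converges in total variation. Thus $V\to6-4\zeta(3)$, the value at $\theta=0$ [9]. Moreover $h'$ converges uniformly to a bounded continuous function, whose value at 1 is
$$\int_0^\infty(1-e^{-z}+ze^{-z})\frac{z\,dz}{e^z-1}=2\zeta(3)-1.$$
Now integrate the Gaussian identity $\partial_Q\operatorname{Cov}(h(W),h(W'))=E[Wh'(W)W'h'(W')]$ from $0$ to $Q$. ∎

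### 3.1 Price returns

For returns we take serially independent noise, so $S=U=1$. With frozen loadings, (4) becomes
$$e^{-A\min(x,1)}-3e^{-A-B}\ \le\ \rho(x)\ <\ e^{-A\min(x,1)}-\tfrac13e^{-A-B}.\tag{6}$$
This gives the two regimes of property 1. Up to an error of order $e^{-A-B}$, the decay is exponential with rate $A/T$ per day until lag $T$. Beyond that lag $\rho$ is constant. Call this constant the plateau $P(A,B)$. Inequality (6) holds for frozen loadings whatever the values of $S$ and $U$, and it yields the following.

**Corollary 1.** *If $A'\ge A$ and $B'\le B-\log9$, then $P(A',B')<P(A,B)$. For every $B$ we have $P(A,B)<e^{-A}$, and $P(A,B)\to e^{-A}$ as $B\to\infty$.*

**Proof.** By (6), $P(A',B')<e^{-A'}(1-\frac13e^{-B'})\le e^{-A}(1-3e^{-B})\le P(A,B)$. The other claims follow directly from (6). ∎

For a given market, $A$ does not depend on the window, while $B\approx2\chi^4b^2d^2\,T\log N$ is proportional to it. So every lengthening of the window that adds $\log9$ to $B$ raises the plateau. This is a quantitative form of property 2.

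However, for $A>0$ the plateau never reaches 1. Within this scaling, longer windows do not remove the effect of noise on the degree.

### 3.2 Volatility

We model the volatility of a stock as a strictly increasing function of a series $X_i(t)$ of the above form, with its own factor and noise. The Spearman MST does not depend on that function, so the marginal law may be arbitrarily skewed. The essential difference from returns is serial dependence. To isolate it, we give the two markets the same $\lambda$, $\kappa$ and $\chi$.

**Corollary 2.** *Let the loadings be frozen and $\lambda,\kappa>0$. Suppose that for volatility $0\le\gamma(k)\le\gamma_f(k)$ for all $k$, with $\gamma(k)>0$ for some $k\ne0$. Let $S$ and $U$ refer to volatility. Then the plateaus $P_\sigma$ of volatility and $P_R$ of returns satisfy:*

*(i) $P_\sigma<P_R$ whenever $B_R(1-1/S)\ge\log9$;*

*(ii) $P_\sigma/P_R\to1/S<1$ as $\lambda\to0$;*

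*(iii) $P_\sigma/P_R\to\exp[-A_R(U/S-1)]$ as $\kappa\to\infty$.*

**Proof.** The hypothesis gives $U\ge S>1$. By (1), $A_\sigma=A_RU/S\ge A_R$ and $B_\sigma=B_R/S$. Then (i) and (iii) follow from Corollary 1, and (ii) from Theorem 2(c). ∎

Serial dependence is thus enough to produce property 3. If the market component is strictly more persistent than the idiosyncratic one, so that $U>S$, the gap survives for long windows.

### 3.3 The slow time-scale

In [2] the $N$ degree series, each of length $L$, were joined into one series. Let $\hat\rho(s)$ be the usual sample autocorrelation of this joined series.

**Theorem 3.** *(a) If $L/T\to\Lambda<\infty$ and $s/T\to x\in(0,\Lambda)$, then in probability*
$$\hat\rho(s)\to(1-x/\Lambda)\,\rho(x).$$

*(b) Let $B>0$, and let the loadings have memory $\tau$ days, so that $K(x)=e^{-|x|T/\tau}$ with $\tau/T$ fixed. For $s>T$, the decay rate $-\frac{d}{ds}\log\rho(s/T)$ is at least $1/\tau$. It tends to $1/\tau$ as $s/T\to\infty$.*

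**Proof.** (a) The mean degree is $\bar D=2-2/N$ on every day. Put $\tilde D=D-\bar D$. Truncate the degrees, use exchangeability and Theorem 1 to compute means and variances, and remove the truncation by the third-moment bound. This gives, in $L^1$,
$$\frac1N\sum_i\tilde D_i(t)^2\to V,\qquad\frac1N\sum_i\tilde D_i(t)\tilde D_i(t+s)\to V\rho(x),$$
$$\frac1N\sum_{i<N}\tilde D_i(t)\tilde D_{i+1}(t+s-L)\to0 .$$
These limits hold along every admissible sequence of days $t$, and hence uniformly in $t$. The numerator of $\hat\rho(s)$ has $L-s$ sums of the second kind and $s$ sums of the third. The denominator has $L$ sums of the first kind.

(b) For $s\ge T$, (1) shows that $Q$ is proportional to $e^{-s/\tau}$. By Theorem 2(a), the decay rate is $1/\tau$ times the mean of $n$ under the weights $c_n^2(Q/\theta^2)^n$. This mean is at least 1, and tends to 1 as $Q\to0$. ∎

The factor $1-s/L$ is the familiar triangular bias of sample autocorrelations, and here it matters. Even frozen loadings, whose memory is infinite, show the apparent time-scale $L-s$.

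In the setting of (b), the joined limit curve decays at rate at least $1/\tau+1/L$ beyond lag $T$. A least-squares slope is a weighted average of local slopes. So a semilogarithmic fit over any range of lags in $(T,L)$ satisfies
$$\frac1\tau\le\frac1{\tau_{\rm fit}}-\frac1L .$$

In [2], $L\le3000$. Read as fits to the limit curve, with sampling error ignored, the published values give $\tau_R\ge937$ days and $\tau_\sigma\ge3040$ days. The second bound is twice the lower bound stated in [2], and exceeds $L$.

## 4 Conclusions

In a weak one-factor market, the degree autocorrelation of the MST converges to the explicit function (3). Up to an error of order $e^{-\theta^2}$, it equals $e^{-[Q(0)-Q(x)]}$. This accounts for the two regimes, the gain from longer windows and the lower stability of volatility. It also predicts that stability saturates, at $e^{-A}$ for frozen loadings.

These are theorems about a model, and no new data are analyzed. The model has no sectors, and its idiosyncratic noise has finite memory. We give no rate of convergence, so we claim no numerical accuracy at $N=93$. Lags $s=o(T)$ are not covered. We have not proved that the plateau is monotone under arbitrarily small changes of $A$ and $B$.

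## Appendix. Proof of Theorem 1

We write *w.o.p.* for "with probability $1-O(N^{-M})$ for every $M$". We write $Z\prec a$, or $Z=O_\prec(a)$, if for every $\epsilon>0$ we have $|Z|\le N^\epsilon a$ w.o.p., uniformly in the indices. Constants $c,C>0$ may change from line to line.

On the days considered, $f\prec1$ by Borel–Cantelli. Window averages of $f$, $|f|^k$ and $f(t)f(t+k)$ converge by the ergodic theorem. We use two tools.

**(T1)** Let $Z_t$ be centered and $O(1)$-dependent, with every moment $N^{o(1)}$. Then a sum of $O(T)$ of them is $\prec\sqrt T$. Let $H_{tt'}$ be uniformly bounded kernels, centered in each argument under $p$. Then $\sum_{t,t'}H_{tt'}(\varepsilon(t),\varepsilon(t'))\prec T$ over a window.

To see this, expand an even moment. A term vanishes if one time index is farther than the dependence range from all the others. Only $O(T^k)$ tuples of $2k$ indices remain, and Markov's inequality applies.

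**(T2)** (Zaitsev [17], in coupling form.) Consider a sum of independent centered vectors of fixed dimension, each of norm at most $\tau_0$. For each $y>0$ it can be coupled with a centered Gaussian vector of the same covariance, so that their distance exceeds $y$ with probability at most $Ce^{-cy/\tau_0}$. The constants depend only on the dimension.

### A.1 Decomposition of the correlations

Fix a window. Sums run over its days, and a bar denotes the window average.

**Lemma 1.** *There are deterministic functions $e_t,\psi_t$, centered under $p$, and numbers $\omega(t)$, such that with $e_i(t)=e_t(\varepsilon_i(t))$,*
$$\sqrt T\,r_{ij}=\text{const}+g_i+g_j+T^{-1/2}\sum_te_i(t)e_j(t)+O_\prec(T^{-1/2}),$$
$$g_i=T^{-1/2}\sum_t\big[\psi_t(\varepsilon_i(t))+d\,\omega(t)\,\eta_i(t/T)\big].$$
*Every moment of $e_t$ is bounded, and $\omega(t)$ and every moment of $\psi_t$ are $N^{o(1)}$. In mean square over the window and the noise,*
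$$e_t=\varphi+o(1),\qquad\psi_t=b\,[\chi f(t)\varphi+o(1)],\qquad\omega(t)=b\,[\chi^2f(t)^2+o(1)].\tag{7}$$

**Proof.** Write $r_{ij}=T^{-1}\sum_t z_i(t)z_j(t)$, where $z_i$ is the standardized series of values or ranks. Put
$$\delta_i(t)=d\,\eta_i(t/T)f(t)\prec T^{-1/2},\qquad\tilde f=f-\bar f,\qquad m_2=\overline{\tilde f^2},\qquad v^2=1+b^2m_2.$$
For Pearson and Spearman correlation respectively, define
$$\varphi_*(y)=\frac{y-b\bar f}{v},\qquad\varphi_*(y)=\frac{\sqrt{12}}T\sum_{t'}\Big[F(y-bf(t'))-\frac12\Big].$$
Then
$$\Delta_i(t):=z_i(t)-\varphi_*\big(bf(t)+\varepsilon_i(t)\big)\prec T^{-1/2}.$$
For Pearson correlation, apply (T1) to the sample mean and variance, given $\eta_i$. For Spearman correlation, apply it to the empirical distribution function at the $T$ quantiles of $T^{-1}\sum_{t'}F(\cdot-bf(t'))$. Then use monotonicity and the bound on $p$.

Write $\varphi_*(bf(t)+\varepsilon)=\mu(t)+e_t(\varepsilon)$ with $e_t$ centered. By (T1), given stock $j$, we have $\sum e_i\Delta_j\prec1$. Also $\sum\Delta_i\Delta_j\prec1$. Hence
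$$Tr_{ij}=\text{const}+\sum\mu z_i+\sum\mu z_j+\sum e_ie_j+O_\prec(1).$$
It remains to show that $\sum\mu z_i=\text{const}+\sqrt T\,g_i+O_\prec(1)$.

*Pearson.* Here $\mu=b\tilde f/v$ and $e_t(\varepsilon)=\varepsilon/v$. By (T1), the sample variance is
$$\hat v_i^2=v^2+T^{-1}\sum\big[\varepsilon_i^2-1+2b\tilde f(\varepsilon_i+\delta_i)\big]+O_\prec(1/T).$$
Also $\sum\mu z_i=\big[Tb^2m_2/v+\sum\mu(\varepsilon_i+\delta_i)\big]/\hat v_i$. Expanding $1/\hat v_i$ to first order gives the claim with
$$\psi_t(\varepsilon)=v^{-4}\big[b\tilde f(t)\varepsilon-\tfrac12b^2m_2(\varepsilon^2-1)\big],\qquad\omega(t)=v^{-4}b\tilde f(t)f(t).$$
These satisfy (7), because $b\to0$ and $\bar f\to0$.

*Spearman.* Condition on $\eta_i$. Put $y_{tt'}=bf(t)-bf(t')$ and $y'_{tt'}=y_{tt'}+\delta_i(t)-\delta_i(t')$. Then
$$\sum\mu z_i=\text{const}+\frac{\sqrt{12}}T\sum_{t,t'}\mu(t)\,\mathbf 1\{\varepsilon_i(t')-\varepsilon_i(t)\le y'_{tt'}\}+O_\prec(1).$$
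Let $J(y)=EF(\varepsilon+y)$. Then $J(y)+J(-y)=1$, $J'(0)=\int p^2$, and $J''$ is bounded.

Under the product of the marginals, split each indicator into its mean $J(y'_{tt'})$, its two one-variable projections, and a kernel centered in both variables.

- The kernels contribute $O_\prec(1)$, by (T1).
- In the projections, replacing $y'$ by $y$ changes the centered term of each day by $O_\prec(T^{-1/2})$. The total change is $O_\prec(1)$, by (T1).
- In the means, Taylor expansion to first order in $y'-y$ leaves a total error $O_\prec(1)$.

This proves the claim with
$$\psi_t(\varepsilon)=\frac{\sqrt{12}}T\sum_{t'}[\mu(t)-\mu(t')]\,[F(\varepsilon+y_{tt'})-J(y_{tt'})],$$
$$\omega(t)=\frac{\sqrt{12}}T\,f(t)\sum_{t'}[\mu(t)-\mu(t')]\,J'(y_{tt'}).$$
Finally,
$$\mu(t)=\frac{\sqrt{12}}T\sum_{t'}\Big[J(y_{tt'})-\frac12\Big]=b\chi\tilde f(t)+O\big(b^2(1+f(t)^2)\big).$$
Since $F$ and $J'$ are Lipschitz, (7) follows. ∎

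### A.2 Link probabilities

Label the two windows by $a=1,2$. Let $\mathcal N$ be a standard Gaussian variable, and define $u\sim\sqrt{2\log N}$ by $P(\mathcal N>u)=1/N$. Let $S_a$ be the variance of $T^{-1/2}\sum e_ie_j$ in window $a$. Set
$$Y^a_{ij}=(S_aT)^{-1/2}\sum e_ie_j,\qquad G_i^a=\frac{u\,g_i}{\sqrt{S_a}}-\frac{\theta^2}2,\qquad W_i^a=e^{G_i^a}.$$
By (7), the ergodic theorem and the continuity of $K$,
$$S_a\to S,\quad\operatorname{Cov}(Y^1_{ij},Y^2_{ij})\to(1-x)_+<1,\quad\operatorname{Var}G_i^a\to\theta^2,\quad\operatorname{Cov}(G^1_i,G^2_i)\to Q(x).$$

Define the lengths
$$\ell^a_{ij}=\exp\big[-G^a_i-G^a_j-u(Y^a_{ij}-u)\big].$$
By Lemma 1 there are lengths $\hat\ell^a_{ij}$, given by a strictly decreasing function of $r_{ij}$, with $\log(\hat\ell^a_{ij}/\ell^a_{ij})\prec T^{-1/2}$. Our tree is the minimum spanning tree for $\hat\ell^a$.

The *data* of stock $i$ are $(\varepsilon_i,\eta_i)$. Call a set of stocks *regular* if the following hold for all its members $i,i'$ and both windows.

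- $|G_i^a|\le u^{3/2}$ and $\max_t|e_i(t)|\le T^{1/100}$.
- For an independent stock $j$, the conditional covariances among $G_j^a,Y^a_{ij},Y^a_{i'j}$ $(a=1,2)$, given the data of $i,i'$, are within $T^{-1/4}$ of the unconditional ones.

Unconditionally, for $i\ne i'$, the three blocks $G_j$, $Y_{ij}$, $Y_{i'j}$ are uncorrelated.

**Lemma 2.** *Condition on the data of a regular set of at most two stocks. The vector $(G_j^a,Y_{ij}^a)_{i,a}$ can be coupled with a Gaussian vector having its unconditional mean and covariance, so that the two differ by at most $N^{-c}$ w.o.p., uniformly in the data. Moreover, the set of all $N$ stocks is regular w.o.p.*

**Proof.** The contribution of $\eta_j$ is already Gaussian and independent of the rest. The rest is a sum over days of centered $m$-dependent vectors, whose $L^k$ norms are at most $T^{-1/2+1/100+o(1)}$.

Cut the days into blocks of length $\lfloor T^{1/4}\rfloor$, separated by gaps of length $m$. By the moment expansion in (T1), for every $k$ the total over the gaps has $L^k$ norm $O(T^{-1/9})$. Each block sum has $L^k$ norm $O(T^{-1/3})$.

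Truncate the independent block sums at $T^{-1/4}$ and recenter them. W.o.p. this changes them by less than any power of $N^{-1}$, and their covariances change as little. Apply (T2) with $\tau_0=2T^{-1/4}$ and $y=T^{-1/8}$. The resulting covariance is within $O(T^{-1/9})$ of the required one. Coupling the two Gaussian vectors through the square roots of their covariance matrices costs $O_\prec(T^{-1/18})$.

For the last claim, the case of the empty set gives $|G^a_j|\le u^{3/2}$ w.o.p. The bound on $e_i(t)$ follows from its moments. Each random conditional covariance is a sum such as
$$T^{-1}\sum_{|t-t'|\le m}e_i(t)e_{i'}(t')\operatorname{Cov}(e_j(t),e_j(t')),$$
up to normalization, or a similar sum linear in $e_i$. By (T1) its fluctuation is $\prec T^{-1/2}$. A union bound completes the proof. ∎

The coupling also shows that each moment of $W_i^a\mathbf 1\{i\text{ regular}\}$ is bounded.

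Mills' ratio gives $P(\mathcal N>u+z/u)\le Ce^{-z}/N$ for all real $z$. For bounded $z$ this probability is asymptotic to $e^{-z}/N$. With Lemma 2 we obtain three estimates, conditional on regular data of $i$ and $i'$.

**(L1)** For all $q>0$ and every $M$, we have $P(\ell_{ij}^a\le q)\le CqW_i^a/N+O(N^{-M})$.

**(L2)** For fixed $q$ and bounded $G_i^a$, the measure $N\,P(\ell^a_{ij}\le q,\ W_j^a\in dw)$ is asymptotic, in the weak sense, to $qW_i^a\,wP(W\in dw)$. This follows by dominated convergence.

**(L3)** For fixed $q$ and $(i,a)\ne(i',a')$, we have $P(\ell^a_{ij}\le q,\ \ell^{a'}_{i'j}\le q)\le N^{-1-c}$.

For (L3), both Gaussian variables approximating the $Y$'s must exceed $(1-o(1))u$. Their correlation is at most some $\beta<1$. So the probability is at most $N^{-2/(1+\beta)+o(1)}$.

### A.3 Moments of the degree

**Lemma 3.** *The third moment of $D_i(t)$ is bounded.*

**Proof.** Fix a window and a stock $o$. Let $n_0\le n\le n_*=\lceil N^{1/25}\rceil$, where $n_0$ is a large constant. Define $y_n$ by $P(\mathcal N>y_n)=n/N$. For $0\le z\le u^2$ we have $P(\mathcal N>u-z/u)\ge ce^{z/2}/N$. Hence $u(u-y_n)\le2\log n+C$.

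Call $j$ a *child* of $i$ if $Y_{ij}>y_n$ and $G_j\ge-\log n$. If also $G_i\ge-\log n$, then $\ell_{ij}\le Cn^4$.

By Lemma 2, an independent stock is a child of a given regular stock with probability at least $n/(2N)$. It is a child of both members of a regular pair with probability at most $2(n/N)^2$. Let $\mathcal A$ be a regular set with $|\mathcal A|\le N/(4n)$. By Bonferroni's inequality, an independent stock is a child of some member of $\mathcal A$ with probability at least $|\mathcal A|n/(4N)$.

Split the stocks other than $o$ into 25 groups of size at least $N/26$. Start from $\{o\}$. At step $k$, trim the current generation to at most $\lfloor N/(4n)\rfloor$ members, obtaining $\mathcal A$. The next generation consists of the children of $\mathcal A$ in group $k$.

Given regular past data, its size is binomial with mean at least $|\mathcal A|n/104$. So it is at least $|\mathcal A|n/208$, except with probability $e^{-cn}$. After 25 steps the size is at least $c\min(n^{25},N)\ge c'n^{25}$. Also $P(G_o<-\log n)=O(n^{-M})$ for every $M$. Therefore the component of $o$ in the graph $\{\hat\ell\le Cn^4\}$ has at least $cn^{25}$ vertices, except with probability $O(n^{-M})$.

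Let $\mathcal K(q)$ be the number of components of $\{\hat\ell\le q\}$, and put $q_*=Cn_*^4$. The number $\mathcal K(q)$ is the sum over stocks of the inverse size of their component. Hence
$$E\mathcal K(q)\le CNq^{-25/4}\quad(1\le q\le q_*),\qquad\mathcal K(q_*)\le C\ \text{ w.o.p.}$$

The MST has exactly $\mathcal K(q)-1$ edges longer than $q$. Let $\mathcal E_q$ be the event that one of them meets $o$. Exchangeability gives $P(\mathcal E_q)\le Cq^{-25/4}$.

Let $\deg(q)$ count all edges at $o$ with $\hat\ell\le q$. Given the data of $o$, the events $\{\ell_{oj}\le2q\}$ are independent. So (L1) and the moments of $W_o$ give $\|\deg(q)\|_6\le Cq$ for $q\ge1$. Now
$$D_o\le\deg(1)+\sum_{k\ge0:\,2^k\le q_*}\deg(2^{k+1})\,\mathbf 1_{\mathcal E_{2^k}}+\mathcal K(q_*).$$
Hölder's inequality gives $\|D_o\|_3\le C+C\sum_k2^k2^{-25k/24}<\infty$. ∎

### A.4 The limiting tree

Consider the following random tree. A vertex of weight $w$ has children whose edge lengths and weights $(\ell,w')$ form a Poisson process of intensity $w\,d\ell\;w'P(W\in dw')$. Call an edge *accepted* if deleting it, together with all longer edges, leaves one of its ends in a finite component. The next lemma adapts the computation of [7] to vertex weights.

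**Lemma 4.** *At a root of weight $w$, the number of accepted edges has law $1+\mathrm{Poisson}(w\Phi(\xi/w))$.*

**Proof.** Let $q_j$ be the length threshold above which child $j$ lies in an infinite component of its own subtree. Its distribution function $\pi(q)$ is a Galton–Watson survival probability. It is the largest solution of $\pi=\Pi(q\pi)$. With $z=q\pi(q)$, the supercritical range is parametrized continuously and increasingly by
$$q=z/\Pi(z),\qquad\pi=\Pi(z),\qquad z>0.$$

The pairs $(\ell_j,q_j)$ form a Poisson process of intensity $w\,d\ell\,d\pi$. Put $M_j=\max(\ell_j,q_j)$. Edge $j$ is accepted exactly when
$$\ell_j<\max\big(q_j,\ \min_{k\ne j}M_k\big).$$
So the edge with the smallest $M_j$ is accepted. Any other edge is accepted exactly when $\ell_j<q_j$.

The number of $j$ with $M_j\le q$ is Poisson with mean $wq\pi(q)=wz$. Thus the minimum corresponds to $z=\xi/w$. Given the minimum, the number of other accepted edges is Poisson with mean
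$$w\int_{\min M_j}^\infty q\,d\pi(q)=w\int_{\xi/w}^\infty\frac{z\,\Pi'(z)}{\Pi(z)}\,dz=w\,\Phi(\xi/w).\qquad∎$$

### A.5 Convergence

Fix $q$, an integer $R$, and finitely many root stocks. Say that $i$ and $j$ are *linked in window $a$* if $\ell^a_{ij}\le q$. Reveal the data of the roots. By Lemma 2, their pairs of weights converge to independent copies of $(W,W')$.

From each root, and in each window, explore the links breadth first to depth $R+1$. To process $i$ in window $a$, scan the unrevealed stocks one at a time, and reveal the data of those linked to $i$ in that window. Stop if the revealed set is not regular. Stop also if its size, or the value $|G_i^a|$ about to be used, exceeds a large constant.

Given the past, an unrevealed stock has its original law, conditioned on the absence of links in earlier scans. By (L1), that event has probability $1-O(1/N)$. By (L2) and (L3), each step of a scan therefore succeeds with probability $(1+o(1))\,qW_i^a/N$. On success, the length is asymptotically uniform on $[0,q]$, and the weight is asymptotically independent of it with law $wP(W\in dw)$.

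There are $O(N)$ steps. So by (L3), with probability tending to 1, no newly revealed stock has a second link, in either window, to a stock already revealed. By (L1), with probability tending to 1, no two roots are linked.

It follows that the explored neighborhoods converge jointly to trees as in A.4, cut at length $q$ and depth $R+1$. These trees are independent given the root weights. They are almost surely finite, so the stopping constant can be sent to infinity. Their lengths are almost surely distinct and different from $q$, so the same convergence holds for $\hat\ell$.

For a root and a window, let $D^{q,R}$ count the edges $e$ at the root that satisfy two conditions:

- $\hat\ell_e\le q$;
- in the graph of the other edges of length at most $\hat\ell_e$, one end of $e$ lies in a component that has fewer than $R$ vertices and omits the other end.

Such an edge is strictly the shortest across a cut. It therefore belongs to the MST, and $D^{q,R}\le D$.

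The counts $D^{q,R}$ depend only on the explored neighborhoods. So they converge jointly to the corresponding counts $\mathcal D^{q,R}$ on the limiting trees. By Lemma 4, these increase to variables with the joint law (2) as $q,R\to\infty$.

As in [15], equality of the means completes the argument. Since $ED=2-2/N$ and $E\mathcal D=2$, Fatou's lemma gives
$$\limsup_{N\to\infty}E\big[D-D^{q,R}\big]\le2-E\mathcal D^{q,R}\longrightarrow0\qquad(q,R\to\infty).$$
This proves the joint convergence in law. Lemma 3 gives convergence of variances and covariances. Since $\mathcal D$ and $\mathcal D'$ are independent given $(W,W')$, their covariance is $\operatorname{Cov}(h(W),h(W'))$. This is (3). ∎
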